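\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\intd}{\,\mathrm d}

\title[Elementary proofs for heterogeneous elastic wires]{Conservation and convergence for heterogeneous elastic wires: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A heterogeneous elastic wire is a closed planar curve carrying a density that modulates its bending stiffness. Dall'Acqua, Jankowiak, Langer, and Rupp proved five main theorems on the gradient flow of its energy, concerning inflection points, convexity, and the limit configuration. We give short proofs of all five. The statements on the curvature follow from the maximum principle, applied to a determinant. Both convergence theorems follow from one estimate for the pendulum equation. This removes their analyticity assumptions and gives an exponential rate in every case.
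\end{abstract}

\maketitle

\section{Introduction}

The resistance of a wire to bending may depend on how material is distributed along it. For a planar wire of length $L>0$ with inclination angle $\theta$, curvature $\kappa=\partial_s\theta$, and density $\rho$, this is modeled by the energy
\[
\sE_\mu(\theta,\rho)=\frac12\int\big(\beta(\rho)(\kappa-c_0)^2+\mu(\partial_s\rho)^2\big)\intd s .
\]
The stiffness $\beta\in C^\infty(\R)$ is positive, $\mu>0$, and $c_0\in\R$. Integrals without limits are taken over $[0,L]$, and $\|\cdot\|$ is the norm of $L^2(0,L)$. We write
\[
T=(\cos\theta,\sin\theta),\qquad N=(-\sin\theta,\cos\theta),\qquad m=\beta(\rho)(\kappa-c_0)
\]
for the tangent, the normal, and the bending moment. Fix a rotation index $\omega\in\ZZ$ and a mean density $\nu\in\R$. We regard $\theta$ and $\rho$ as functions on $\R$ subject to
\begin{align}
\theta(s+L)&=\theta(s)+2\pi\omega, & \int T\intd s&=0,\label{eq:closed}\\
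\rho(s+L)&=\rho(s), & \int(\rho-\nu)\intd s&=0,\label{eq:mass}
\end{align}
and call $\theta$ \emph{closed} if \eqref{eq:closed} holds. A closed $\theta$ is never constant. The $L^2$-gradient flow of $\sE_\mu$ under these constraints is
\begin{equation}\label{eq:flow}
\partial_t\theta=\partial_sm-\Lambda\cdot N,\qquad
\partial_t\rho=\mu\,\partial_s^2\rho-\tfrac12\beta'(\rho)(\kappa-c_0)^2-\lambda_\rho,
\end{equation}
with the multipliers
\begin{equation}\label{eq:mult}
\Lambda=\Big(\int N\otimes N\intd s\Big)^{-1}\int m\kappa\,T\intd s,\qquad
\lambda_\rho=-\frac1{2L}\int\beta'(\rho)(\kappa-c_0)^2\intd s .
\end{equation}

\subsection{Previous work}

Brazda, Jankowiak, Schmeiser, and Stefanelli \cite{BJSS} studied the static problem for $\omega=1$ and $c_0=0$. The flow \eqref{eq:flow} was introduced by Dall'Acqua, Langer, and Rupp \cite{DLR}, and its homogeneous version by Wen \cite{Wen}. An initial datum $(\theta_0,\rho_0)\in C^2(\R;\R^2)$ is \emph{admissible} if it is smooth on $[0,L]$ and satisfies \eqref{eq:closed} and \eqref{eq:mass}. The only result on the flow that we import is the following part of the existence theory in \cite{DLR}, as recalled in \cite[Theorem 1.1]{DJLR}.

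\begin{thm}[\cite{DLR}]\label{thm:ex}
For each admissible initial datum, \eqref{eq:flow} has a unique solution satisfying \eqref{eq:closed} and \eqref{eq:mass} that is smooth on $(0,\infty)\times\R$ and continuous in $t\ge0$ with values in $C^2([0,L])$. It obeys
\begin{equation}\label{eq:diss}
\frac{\mathrm d}{\mathrm dt}\sE_\mu(\theta,\rho)=-D,\qquad D:=\|\partial_t\theta\|^2+\|\partial_t\rho\|^2,
\end{equation}
and $\limsup_{t\to\infty}\|(\theta,\rho)(t)\|_{W^{3,2}(0,L)}<\infty$.
\end{thm}

The results reproved here are Theorems 1.2--1.6 of Dall'Acqua, Jankowiak, Langer, and Rupp \cite{DJLR}, in the numbering of the arXiv version. In that paper, the zeros of $\kappa$ are followed along nodal curves by means of Angenent's theory \cite{Ang}. The limit is identified through the classification of closed elasticae \cite{LS}. Convergence for $\omega=0$, and for large $\mu$, comes from a {\L}ojasiewicz--Simon inequality on the constraint manifold \cite{DLR,Rupp}, which requires $\beta$ to be analytic. The case of large $\mu$ also needs the second variation at the circle, local uniqueness of critical points, and $W^{2,2}$-bounds uniform in $\mu$. The proofs below invoke none of these results.

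\subsection{Main results and structure of the article}

For a continuous $L$-periodic function $u$, let $z(u)$ be the number of its zeros in $[0,L)$. Let $\bar z(u)$ be the number of its sign changes per period, that is, the supremum of all even numbers $2q\ge0$ such that $u$ takes strictly alternating signs at some points $y_1<\dots<y_{2q}<y_1+L$. Then $\bar z(u)\le z(u)\le\infty$, and $\bar z(\kappa)$ counts the inflection points of the wire. From now on, $(\theta,\rho)$ is the solution with admissible initial datum $(\theta_0,\rho_0)$, and $\kappa_0=\partial_s\theta_0$.

The first statement contains \cite[Theorems 1.2 and 1.3]{DJLR}.

\begin{thm}[Zeros and convexity]\label{thm:zeros}
Let $c_0=0$. Then
\[
z(\kappa(t_2))\le\bar z(\kappa(t_1))\qquad\text{for }0\le t_1<t_2 .
\]
In particular, both $z(\kappa(t))$ and $\bar z(\kappa(t))$ are nonincreasing. If $\kappa_0\geq0$ (resp.\ $\kappa_0\le0$), then $\kappa>0$ (resp.\ $\kappa<0$) for all $t>0$.
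\end{thm}

The second is \cite[Theorem 1.4]{DJLR}.

\begin{thm}[Rotationally symmetric data]\label{thm:sym}
Let $\omega=1$ and $c_0\in\R$. Suppose that, for some integer $\ell\ge2$,
\[
\theta_0(s+L/\ell)=\theta_0(s)+2\pi/\ell,\qquad\rho_0(s+L/\ell)=\rho_0(s)\qquad\text{for all }s.
\]
If $\kappa_0\ge c_0$ (resp.\ $\kappa_0\le c_0$), then $\kappa\ge c_0$ (resp.\ $\kappa\le c_0$) for all $t\ge0$.
\end{thm}

The principal result treats the two convergence theorems together.

\begin{thm}[Asymptotic behavior]\label{thm:conv}
For every $K>0$ there is $\mu_0=\mu_0(K,\beta,L,\nu,\omega,c_0)$ with the following property. Assume one of these two conditions:
\begin{enumerate}[(a)]
\item there is $\bar C\ge0$ such that $\bar CL\,\sE_\mu(\theta_0,\rho_0)<\mu$ and
\begin{equation}\label{eq:growth}
\beta'(x)(\nu-x)\le\bar C\beta(x)(\nu-x)^2\qquad\text{for all }x\in\R;
\end{equation}
\item $\omega\ne0$, $\sE_\mu(\theta_0,\rho_0)\le K$, and $\mu\ge\mu_0$.
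\end{enumerate}
Then $(\theta,\rho)(t)\to(\theta_\infty,\nu)$ exponentially fast in $C^2([0,L])$ as $t\to\infty$. The angle $\theta_\infty$ describes an $\omega$-fold circle if $\omega\neq0$, and a multiply covered figure eight elastica if $\omega=0$.
\end{thm}

Case (a) contains \cite[Theorem 1.5]{DJLR}. Case (b) contains \cite[Theorem 1.6]{DJLR}, where $\rho_0\equiv\nu$, because $K=\sE_\mu(\theta_0,\nu)$ does not depend on $\mu$. Neither case requires $\beta$ to be analytic, and the rate for $\theta$ is an addition to both theorems.

In Section~\ref{sec:static} we show that a closed curve whose curvature is nearly an affine function of the position is proportionally near a circle or a figure eight. The pendulum description of elasticae used there is classical; see \cite{AKS} for a treatment of the closed ones.

Section~\ref{sec:qual} proves Theorems~\ref{thm:zeros} and~\ref{thm:sym}. Its Lemma~\ref{lem:sturm} is a form of Sturm's theorem and is not new as a statement, cf.\ \cite{Ang}. The determinant in its proof is the device of Karlin and McGregor \cite{KM}, and of Gelfand's approach to Sturm's theorem on eigenfunctions, carried out in \cite{BH}. The curvature equation and the symmetry argument are those of \cite{DJLR}.

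Section~\ref{sec:asym} proves Theorem~\ref{thm:conv} by bounding the excess energy by the dissipation $D$. Deducing convergence from such a bound is the standard scheme of {\L}ojasiewicz and Simon, see \cite{Simon}; here the bound follows directly from Section~\ref{sec:static}. Testing with $\rho-\nu$, and the way \eqref{eq:growth} is then used, are taken from \cite{DJLR}.

\section{The static problem}\label{sec:static}

\subsection{Circles and figure eights}

For $p\in(0,1)$, let $\vartheta_p$ solve
\[
\vartheta''=-\sin\vartheta,\qquad\vartheta(0)=0,\qquad\vartheta'(0)=2p .
\]
These are the oscillations of the pendulum. Up to translations and multiples of $2\pi$, they are all the nonconstant solutions of $\vartheta''=-\sin\vartheta$ whose derivative has a zero. Substituting $\sin(\vartheta_p/2)=p\sin\varphi$ and writing $\Delta=(1-p^2\sin^2\varphi)^{1/2}$, we find that $\vartheta_p$ has minimal period $P(p)=\int_0^{2\pi}\Delta^{-1}\intd\varphi$, and that
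\[
Q(p):=\int_0^{P(p)}\cos\vartheta_p\intd s=\int_0^{2\pi}\big(2\Delta-\Delta^{-1}\big)\intd\varphi .
\]
Hence $Q'<0$, $Q(0+)=2\pi$, and $Q(1-)=-\infty$. So $Q$ has exactly one zero $p_*$, and this zero is simple. The closed curve with angle $\vartheta_{p_*}$ is the \emph{figure eight elastica}.

Let $\sM$ be the set of all functions
\[
\theta_*(s)=
\begin{cases}
\alpha+2\pi\omega s/L&\text{if }\omega\ne0,\\
\alpha+\vartheta_{p_*}\big(nP(p_*)(s-\tau)/L\big)&\text{if }\omega=0,
\end{cases}
\]
with $\alpha,\tau\in\R$ and $n\in\{1,2,\dots\}$. They describe the $\omega$-fold circles and the $n$-fold figure eights of length $L$. We mark the associated quantities with a star. Each $\theta_*\in\sM$ is closed and satisfies
\begin{equation}\label{eq:star}
\partial_s\kappa_*=\Lambda_*\cdot N_*\qquad\text{for some }\Lambda_*\in\R^2\text{ with }|\Lambda_*|\le C(L)\|\kappa_*\|^2 .
\end{equation}
Indeed, $\Lambda_*=0$ for the circles. For the figure eights, $\Lambda_*=(nP(p_*)/L)^2(\cos\alpha,\sin\alpha)$, while $\|\kappa_*\|$ is a fixed positive multiple of $n$. For closed $\theta\in C^1(\R)$ put
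\[
d(\theta)=\min_{\theta_*\in\sM}\|\kappa-\kappa_*\| .
\]
The minimum exists, since only finitely many $n$ compete and $\kappa_*$ is periodic in $\tau$.

\subsection{Stability}

\begin{prop}\label{prop:stab}
For every $M>0$ there is $C=C(M,L,\omega)$ with the following property. If $\theta\in C^1(\R)$ is closed, $\|\kappa\|\le M$, and $k$ is any function with $\partial_sk=\Lambda\cdot N$ for some $\Lambda\in\R^2$, then
\[
d(\theta)\le C\|\kappa-k\| .
\]
\end{prop}

\begin{proof}
Otherwise there are $\theta_j,k_j,\Lambda_j$ with $d(\theta_j)>j\varepsilon_j$, where $e_j=\kappa_j-k_j$ and $\varepsilon_j=\|e_j\|$. Since $d(\theta_j)$ is bounded, $\varepsilon_j\to0$. We obtain a contradiction by showing that $d(\theta_j)=O(\varepsilon_j)$ along a subsequence.

After adding a constant to $\theta_j$ and rotating $\Lambda_j$ accordingly, we have $\theta_j(0)\in[0,2\pi]$ and
\begin{equation}\label{eq:ode}
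\theta_j'=k_j+e_j,\qquad k_j'=-a_j\sin\theta_j,\qquad a_j\ge0 .
\end{equation}
By the bound on $\|\kappa_j\|$, a subsequence of $\theta_j$ converges uniformly to a closed $\theta$. Write $k_j=k_j(0)-a_jy_j$, where $y_j(s)=\int_0^s\sin\theta_j$. The $y_j$ converge uniformly to $y=\int_0^s\sin\theta$, which is not constant because $\theta$ is not. Since $\|k_j\|$ is bounded, so are $a_j$ and $k_j(0)$. Along a further subsequence, $a_j\to a$ and $k_j\to\kappa$ uniformly, where
\[
\theta'=\kappa,\qquad\kappa'=-a\sin\theta .
\]

\emph{Case 1: $\kappa$ has no zero.} Then $\omega\ne0$. The function $\kappa^2-2a\cos\theta$ is constant, and its mean is positive by \eqref{eq:closed}. Write it as $c^2$, where $c$ has the sign of $\kappa$. Since both $\cos\theta$ and $\kappa\cos\theta=(\sin\theta)'$ have integral zero,
\[
0=\int(\kappa-c)\cos\theta\intd s=2a\int\frac{\cos^2\theta}{\kappa+c}\intd s .
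\]
Thus $a=0$ and $\kappa\equiv2\pi\omega/L$. The same two integrals vanish for $\theta_j$, which gives
\[
a_j\int y_j\cos\theta_j\intd s=\int e_j\cos\theta_j\intd s=O(\varepsilon_j).
\]
The integral on the left tends to $\int y\cos\theta\intd s=-L/(2\kappa)\neq0$, so $a_j=O(\varepsilon_j)$. The constant nearest to $\kappa_j$ in $L^2$ is its mean $2\pi\omega/L$. Hence
\[
d(\theta_j)\le\|\kappa_j-k_j(0)\|\le\varepsilon_j+a_j\|y_j\|=O(\varepsilon_j).
\]

\emph{Case 2: $\kappa$ has a zero.} As $\theta$ is not constant, $a>0$. After a translation and the subtraction of a multiple of $2\pi$, we have $\theta(s)=\vartheta_p(\lambda s)$ with $\lambda=\sqrt a$ and $p\in(0,1)$. This function is bounded, so $\omega=0$ and $\lambda L=nP(p)$ for an integer $n\ge1$. Since $\theta$ changes sign at $0$, translating each $\theta_j$ by $o(1)$ achieves $\theta_j(0)=\theta_j(L)=0$. Put
\[
\lambda_j=\sqrt{a_j}\to\lambda,\qquad p_j=\frac{k_j(0)}{2\lambda_j}\to p,\qquad\psi_j(s)=\vartheta_{p_j}(\lambda_js).
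\]
The pair $(\psi_j,\psi_j')$ solves \eqref{eq:ode} without the term $e_j$, and it agrees with $(\theta_j,k_j)$ at $s=0$. By Gronwall's lemma,
\begin{equation}\label{eq:gron}
|\theta_j-\psi_j|+|k_j-\psi_j'|=O(\varepsilon_j)\qquad\text{uniformly on }[0,L].
\end{equation}
The two closing conditions now fix the two parameters. First, $h_j:=\lambda_jL-nP(p_j)$ tends to zero, and
\[
(2p+o(1))\,h_j=\vartheta_{p_j}(h_j)=\psi_j(L)=O(\varepsilon_j),
\]
so $h_j=O(\varepsilon_j)$. Second, this and \eqref{eq:gron} give
\[
0=\lambda_j\int\cos\theta_j\intd s=nQ(p_j)+O(\varepsilon_j).
\]
Therefore $p=p_*$, so that $\theta\in\sM$, and $p_j-p_*=O(\varepsilon_j)$ because the zero is simple. Then also $(\lambda_j-\lambda)L=h_j+n(P(p_j)-P(p_*))=O(\varepsilon_j)$. As $\vartheta_p$ depends smoothly on $p$, we get $\|\psi_j'-\kappa\|=O(\varepsilon_j)$. With \eqref{eq:gron}, it follows that $d(\theta_j)\le\|\kappa_j-\kappa\|=O(\varepsilon_j)$.
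\end{proof}

\section{Qualitative properties of solutions}\label{sec:qual}

\subsection{Zeros of the curvature and convexity}

Consider on $[t_1,t_2]\times\R$ the equation
\begin{equation}\label{eq:lin}
\partial_tu=a\,\partial_s^2u+b\,\partial_su+c\,u .
\end{equation}
We assume that the coefficients are continuous, $L$-periodic in $s$, and H\"older continuous in $s$ uniformly in $t$, and that $a$ is positive and H\"older continuous in $(t,s)$. Solutions are understood to be classical for $t>t_1$ and continuous up to $t=t_1$.

Two textbook facts are needed \cite[Chapters 1 and 2]{Fri}. First, \eqref{eq:lin} has a unique bounded solution for each bounded continuous initial value, so periodic data give periodic solutions. Second, linear uniformly parabolic equations with bounded continuous coefficients obey the weak and strong maximum principles. That is, in a cylinder over a domain that is bounded, or bounded modulo a period of the solution, a solution that is nonnegative on the parabolic boundary is nonnegative. At the final time it is positive throughout the domain, unless it vanishes identically.

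\begin{lem}\label{lem:sturm}
Let $u$ be an $L$-periodic solution of \eqref{eq:lin} such that $u(t_1)$ is of class $C^1$ and not identically zero. Then $z(u(t_2))\le\bar z(u(t_1))$.
\end{lem}

\begin{proof}
We may assume $\bar z(u(t_1))=2q<\infty$. Then $u(t_1)$ has $2q$ zeros $s_1,\dots,s_{2q}\in[0,L)$ that separate arcs on which it is alternately nonnegative and nonpositive. Hence
\[
u(t_1)=wf_1,\qquad f_1(s)=\pm\prod_{i=1}^{2q}\sin\frac{\pi(s-s_i)}L,
\]
where $w\ge0$ is continuous, $L$-periodic, and not identically zero. (If $q=0$, then $f_1=\pm1$.) Let $n=2q+1$, and complete $f_1$ to a basis $f_1,\dots,f_n$ of the $L$-periodic trigonometric polynomials of degree at most $q$. A nonzero polynomial of this kind has at most $2q$ zeros per period. So $\det(f_i(x_j))$ has a fixed sign $\sigma\in\{\pm1\}$ on the convex domain
\[
\Omega=\{x\in\R^n:\ x_1<\dots<x_n<x_1+L\}.
\]
Let $u_1=u$, and for $i\ge2$ let $u_i$ be the periodic solution of \eqref{eq:lin} with $u_i(t_1)=wf_i$. Define
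\[
W(t,x)=\sigma\det\big(u_i(t,x_j)\big)_{i,j=1}^n .
\]
Each product in the expansion of the determinant, and hence $W$, solves
\[
\partial_tW=\sum_{j=1}^n\big(a(t,x_j)\,\partial_{x_j}^2W+b(t,x_j)\,\partial_{x_j}W+c(t,x_j)\,W\big).
\]
The function $W$ has the period $(L,\dots,L)$, modulo which $\Omega$ is bounded. It vanishes on $\partial\Omega$, where two columns coincide. Moreover,
\[
W(t_1,x)=w(x_1)\cdots w(x_n)\,\big|\det(f_i(x_j))\big|
\]
is nonnegative and not identically zero in $\Omega$. By the maximum principles, $W(t_2,\cdot)>0$ in $\Omega$. If $u(t_2)$ had zeros $x_1<\dots<x_n$ in $[0,L)$, the first row of the determinant would vanish at $x\in\Omega$. Thus $z(u(t_2))\le n-1=2q$.
\end{proof}

Differentiating the first equation in \eqref{eq:flow} gives $\partial_t\kappa=\partial_s^2m+(\Lambda\cdot T)\kappa$. So if $c_0=0$ or $\Lambda\equiv0$, then $u=\kappa-c_0$ solves \eqref{eq:lin} with
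\begin{equation}\label{eq:coef}
a=\beta(\rho),\qquad b=2\,\partial_sa,\qquad c=\partial_s^2a+\Lambda\cdot T .
\end{equation}
These coefficients have the required regularity up to $t=0$. Indeed, by Theorem~\ref{thm:ex} they are continuous, and $a$ is $C^1$ in $(t,s)$. Moreover, $\partial_s^2\rho_0$ is Lipschitz, and $\partial_t\rho-\mu\,\partial_s^2\rho$ is bounded in $C^1(\R)$ on bounded time intervals. Duhamel's formula for the heat equation then bounds $\rho(t)$ in $C^{2,1/2}(\R)$ on such intervals.

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Since $\theta(t_1)$ is closed, $\kappa(t_1)\not\equiv0$, and Lemma~\ref{lem:sturm} applies to $u=\kappa$. Both monotonicity statements follow from $\bar z\le z$. If $\kappa_0$ does not change sign, then $\kappa(t)$ has no zero for $t>0$. Its sign is that of $\int\kappa\intd s=2\pi\omega=\int\kappa_0\intd s$.
\end{proof}

\subsection{Rotational symmetry}

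\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By \eqref{eq:mult}, $\Lambda\cdot N$ is the $L^2$-projection of $\partial_sm$ onto the span of $\sin\theta$ and $\cos\theta$. So \eqref{eq:flow} is invariant under adding a constant to $\theta$, as well as under translations in $s$. By uniqueness, the symmetry of the initial datum holds at all times. The vector $\int m\kappa\,T\intd s$ is then fixed by the rotation through $2\pi/\ell$, so it vanishes, and $\Lambda\equiv0$. Now apply the weak maximum principle to $\pm(\kappa-c_0)$, using \eqref{eq:coef}.
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

\subsection{Distance to a homogeneous elastica}

Let $\sE_\mu(\theta_0,\rho_0)\le K$. In this subsection, $C$ and the constants in $O(\cdot)$ depend only on $K,\beta,L,\nu,\omega,c_0$, and $\min\{\mu,1\}$. At a fixed time $t>0$, put
\[
r=\|\partial_s\rho\|,\qquad d=d(\theta),\qquad I=\frac12\int(\rho-\nu)\,\beta'(\rho)(\kappa-c_0)^2\intd s,
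\]
and choose $\theta_*\in\sM$ with $\|\kappa-\kappa_*\|=d$ and $\theta_*(0)=\theta(0)$. By \eqref{eq:mass} and \eqref{eq:diss},
\begin{equation}\label{eq:sup}
\|\rho-\nu\|_\infty\le\sqrt L\,r\le\sqrt{2KL/\mu}\le C .
\end{equation}
Hence $\beta(\rho)\ge1/C$, and the energy bound gives $\|\kappa\|\le C$. It follows that $\|\kappa_*\|\le C$ and, by \eqref{eq:star}, that $|\Lambda_*|\le C$.

\begin{lem}\label{lem:est}
Suppose that $\omega\ne0$ or $\beta'(\nu)=0$. Then
\begin{align}
d&\le C\big(r+\|\partial_t\theta\|\big),\label{eq:d}\\
|I|&\le Cr(r+d),\label{eq:I}\\
\big|\sE_\mu(\theta,\rho)-\sE_\mu(\theta_*,\nu)\big|&\le C\big(\mu r^2+d^2\big).\label{eq:E}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:flow}, the function $k=c_0+\beta(\nu)^{-1}\big(m-\int_0^s\partial_t\theta\big)$ satisfies $\partial_sk=\beta(\nu)^{-1}\Lambda\cdot N$. Moreover,
\[
\beta(\nu)(\kappa-k)=\big(\beta(\nu)-\beta(\rho)\big)(\kappa-c_0)+\int_0^s\partial_t\theta .
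\]
So \eqref{eq:d} follows from Proposition~\ref{prop:stab} and \eqref{eq:sup}.

By assumption, $\beta'(\nu)(\kappa_*-c_0)^2$ is constant. In view of \eqref{eq:mass},
\[
2I=\int(\rho-\nu)\big[\beta'(\rho)(\kappa-c_0)^2-\beta'(\nu)(\kappa_*-c_0)^2\big]\intd s .
\]
The bracket has $L^1$-norm at most $C(r+d)$, which proves \eqref{eq:I}.

Taylor's formula for $\beta$ gives $\sE_\mu(\theta,\rho)-\sE_\mu(\theta,\nu)=\frac\mu2r^2+I+O(r^2)$, and this is $O(\mu r^2+d^2)$ by \eqref{eq:I}. The function $v=\theta-\theta_*$ is periodic, with $\|v\|_\infty\le\sqrt L\,d$. Integrating by parts and using \eqref{eq:star},
\[
\frac{\sE_\mu(\theta,\nu)-\sE_\mu(\theta_*,\nu)}{\beta(\nu)}=\frac{d^2}2+\int(\kappa_*-c_0)\,\partial_sv\intd s=\frac{d^2}2-\Lambda_*\cdot\int vN_*\intd s .
\]
Both curves are closed, so $0=\int(T-T_*)\intd s=\int vN_*\intd s+O(d^2)$. This proves \eqref{eq:E}.
\end{proof}

\subsection{Convergence to a homogeneous elastica}

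\begin{proof}[Proof of Theorem~\ref{thm:conv}]
In case (a), dividing \eqref{eq:growth} by $|\nu-x|$ and letting $x\to\nu$ from either side gives $\beta'(\nu)=0$. So Lemma~\ref{lem:est} applies in both cases, with $\sE_\mu(\theta_0,\rho_0)$ in place of $K$ in case (a).

\emph{Step 1: The dissipation controls $r$ and $d$.} Multiply the equation for $\rho$ by $\rho-\nu$ and integrate. This gives
\begin{equation}\label{eq:test}
\mu r^2+I=-\int(\rho-\nu)\,\partial_t\rho\intd s\le Lr\|\partial_t\rho\| .
\end{equation}
In case (a), \eqref{eq:growth} and \eqref{eq:sup} yield $-I\le\bar CL\,\sE_\mu(\theta_0,\rho_0)\,r^2$, and hence
\[
\big(\mu-\bar CL\,\sE_\mu(\theta_0,\rho_0)\big)\,r\le L\|\partial_t\rho\| .
\]
In case (b), \eqref{eq:d} and \eqref{eq:I} yield $|I|\le C_1r(r+\|\partial_t\theta\|)$, with $C_1$ independent of $\mu\ge1$. Set $\mu_0=C_1+1$. For $\mu\ge\mu_0$, \eqref{eq:test} then gives
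\[
r\le L\|\partial_t\rho\|+C_1\|\partial_t\theta\| .
\]
From now on, $C$ may depend on the solution, but not on $t$. In both cases, \eqref{eq:d} shows that
\begin{equation}\label{eq:rd}
r+d\le C\sqrt D .
\end{equation}

\emph{Step 2: The energy decays exponentially.} The energy $E(t)=\sE_\mu(\theta(t),\rho(t))$ decreases to a limit $E_\infty\ge0$, and $\liminf_{t\to\infty}D=0$ by \eqref{eq:diss}. The set $V=\{\sE_\mu(\theta_*,\nu):\theta_*\in\sM\}$ is a single point if $\omega\ne0$, and a sequence tending to infinity if $\omega=0$. By \eqref{eq:E} and \eqref{eq:rd}, we have $\operatorname{dist}(E(t),V)\le CD(t)$. Thus $E_\infty\in V$, and for large $t$ it is the point of $V$ nearest to $E(t)$. For these $t$,
\[
E(t)-E_\infty\le CD(t)=-CE'(t).
\]
Hence $E(t)-E_\infty\le Ce^{-2\delta t}$ for some $\delta>0$.

\emph{Step 3: The limit.} By the Cauchy--Schwarz inequality and \eqref{eq:diss},
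\[
\int_t^\infty\sqrt D\intd t'\le\sum_{i=0}^\infty\big(E(t+i)-E_\infty\big)^{1/2}\le Ce^{-\delta t}.
\]
So $(\theta,\rho)(t)$ converges exponentially fast in $L^2$ to some $(\theta_\infty,\rho_\infty)$. The bound in Theorem~\ref{thm:ex} and the interpolation inequality $\|f\|_{C^2}\le C\|f\|_{W^{3,2}}^{5/6}\|f\|^{1/6}$ turn this into exponential convergence in $C^2([0,L])$. Finally, pass to the limit in \eqref{eq:rd} along times $t_j\to\infty$ with $D(t_j)\to0$. We obtain $\partial_s\rho_\infty=0$ and $d(\theta_\infty)=0$, that is, $\rho_\infty\equiv\nu$ and $\theta_\infty\in\sM$.
\end{proof}

\end{document}
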